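# Over-diffusive prices in exclusion models of limit order markets with cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Challet and Stinchcombe argued, from a ballistic approximation and from simulations without cancellation, that fluctuating order rates make prices over-diffusive. We prove this for their model with cancellation, bulk deposition and arbitrary deposition distances of finite variance. The proof covers their five rules for rate changes and also algebraically correlated rates. It gives the mean square price change up to an error at most linear in the lag. We also find a family of books with holes and cancellation that stay in a product state under any history of buy-sell imbalance. For these we obtain the exact spread distribution and mean price impact, and explicit bounds on the Hurst plot that are uniform in the cancellation rate.

## 1. Introduction

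In a limit order market, the price is the boundary between two populations of waiting orders, which are deposited, executed and cancelled at random. Particle models of this process [3–6] are often judged by their Hurst plot, the mean square price change $M(\tau)\sim\tau^{2H}$ at lag $\tau$. The early models had constant rates. They gave $H=1/4$, with a crossover to $1/2$ when orders can be cancelled.

Challet and Stinchcombe [1,2] proposed that over-diffusion, $H>1/2$, only requires rates that are balanced on average but not at each instant. They obtained a formula for $M$ by keeping the ballistic part of the motion, and compared it with simulations without cancellation. Their calculation of the spread assumes a book without holes. Cancellation and more general rate distributions were left open.

Diffusive limits have since been proved for Markovian books [7,8] and for models reduced to the best queues, including time-dependent ones [9]. Such limits do not describe intermediate lags. Over-diffusion caused by persistent order flow in a book of finite memory is argued and simulated in Ref. [10]. It has been derived exactly in models that postulate the response of the price to the flow [11,12], and in a model with diffusing orders and no cancellation [13]. Explicit stationary laws are known for queues around a fixed reference price [14]. A linear relation between price and order flow was obtained for a stylised book of uniform depth [15].

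Here the response of the price is derived from a moving book with holes. We first treat the model of Ref. [1] at any positive cancellation rate, and show that the ballistic formula is asymptotically exact once the true velocity of the book is inserted. That velocity is not explicit, and the error constant deteriorates when cancellation is rare. We therefore also solve a family of infinite books in which both are explicit. This family contains the hole-free book of Ref. [1].

## 2. Definition of the model

Prices are integers, and each tick holds at most one order. The best ask and bid are $a$ and $b$, the spread is $s=a-b-1$, the mid-price is $m=(a+b)/2$, and $r_t=m_t-m_{t-1}$. We write $\langle\cdot\rangle$ for expectation, $\|X\|=\langle X^2\rangle^{1/2}$, and

$$
M(\tau)=\langle(m_\tau-m_0)^2\rangle,\qquad H(\tau)=\tfrac12\log_2\frac{M(2\tau)}{M(\tau)},\qquad C(k)=\langle r_0r_k\rangle. \tag{1}
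$$

### 2.1 Finite book

This is the model of Ref. [1] without spread feedback. Its rates are $\omega=(\alpha_a,\alpha_b,\delta_a,\delta_b,\delta_a',\delta_b')\in[0,1]^6$. Each time step has three stages.

1. With probability $\delta_a$, an ask is sent to $a-\Delta$, where $\Delta$ has law $P$. If a bid stands at or above that price, the best bid is executed instead. With probability $\delta_a'$, an ask is sent to $a+\Delta'$, where $\Delta'$ has law $P'$. It is discarded if that tick is occupied. Bids are treated symmetrically.
2. Each order is cancelled with probability $\eta\in(0,1)$.
3. The best ask is executed with probability $\alpha_a$, and the best bid with probability $\alpha_b$.

The laws $P$ and $P'$ on the positive integers are arbitrary, with finite variance.

Some conventions are needed to complete the definition. Within a stage, operations are performed one at a time in uniformly random order. A market order on an empty side is void. The quote of an empty side is the tick next to the opposite best order. When the last order leaves the book, both quotes stay where they were.

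The mirror image of $\omega$ is obtained by exchanging $a$ and $b$. The first five rules for rate changes follow Ref. [1], and we add a sixth.

(i) With probability $p$ per step, $\omega$ is redrawn from a mirror-symmetric law.

(ii) Each rate is redrawn independently with probability $p$ per step, with the same laws on both sides.

(iii) The bulk rates are fixed at $\delta_a'=\delta_b'=\delta'$, and

$$
\alpha_{a,b}=\alpha_0\pm\alpha_1\sigma,\qquad \delta_{a,b}=\delta_0\mp\delta_1\sigma. \tag{2}
$$

The trend $\sigma=\pm1$ is reversed with probability $p\le1/2$ per step.

(iv) As (iii), with $\alpha_1=\alpha_0$ and $\delta_1=\delta_0$.

(v) As (iv), but a reversal is possible only after a step that ends with $s=0$.

(vi) As (i), but the redraws occur at the points of a stationary renewal process. Its intervals $\ell$ have any law with finite mean.

Rule (i) is rule (vi) with $\ell$ geometric of parameter $p$. Rules (iii) and (iv) are rule (vi) with parameter $2p$ and a two-point law for $\omega$.

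### 2.2 Infinite book

Here each side holds infinitely many orders, and a step has two parts.

First, at most one event occurs at the quotes. The best ask is removed with probability $\alpha_a+\eta$, and the best bid with probability $\alpha_b+\eta$. An ask is deposited with probability $\delta_a$, and a bid with probability $\delta_b$. These four probabilities sum to at most one.

If $s=0$, the new order executes the opposite best order. Otherwise its distance from its own best quote has law

$$
P(\Delta|s)=\frac{P(\Delta)U(s-\Delta)}{U(s)},\quad 1\le\Delta\le s,\qquad U=\sum_{n\ge0}P^{*n}, \tag{3}
$$

where $*$ denotes convolution. We assume $P(1)>0$. The renewal theorem then gives $P(\Delta|s)\to P(\Delta)$ for large $s$, if $P$ has finite mean. For geometric $P$, Eq. (3) is simply the law of $\min(\Delta,s)$.

Second, behind the best quotes, each order is cancelled with probability $\eta$ and each empty tick is filled with probability $\lambda$. This flat deposition is that of Ref. [6].

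The rates may follow any process independent of the noise of the book, provided that

$$
\alpha_a+\alpha_b+2\eta=\kappa(\delta_a+\delta_b) \tag{4}
$$

at all times, for a fixed $\kappa\in(0,1)$. Both the activity and the imbalance may fluctuate. Under rules (iii) and (iv), Eq. (4) just defines $\kappa=(\alpha_0+\eta)/\delta_0$.

We treat two cases.

- **Case I:** $\eta=\lambda=0$, with $P$ arbitrary. Taking $P(1)=1$ gives the hole-free book of Ref. [1], with one event per step.
- **Case II:** $\eta>0$, $P(\Delta)=(1-q)q^{\Delta-1}$ with $0<q<1$, and $\lambda=\eta(1-q)/(\kappa q)$, with $\lambda+\eta\le1$.

## 3. Bid-ask spread properties

The infinite book is described by $s$ and by the gaps $g_1,g_2,\dots\ge1$ between consecutive orders on each side, counted from the best quote. Define $z\in(0,1)$ and a gap law $G$ by

$$
\sum_\Delta P(\Delta)z^\Delta=\kappa,\qquad G(g)=P(g)z^g/\kappa. \tag{5}
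$$

Let $\bar g$ and $\hat g$ be the mean and standard deviation of $G$. Let $\mu$ be the state in which all gaps are independent with law $G$, and the spread is independent of them with law

$$
\pi(0)=\frac{1-\kappa}{2},\qquad \pi(s)=\frac{1-\kappa^2}{2\kappa}\,z^sU(s)\quad(s\ge1). \tag{6}
$$

Since $\sum_s z^sU(s)=1/(1-\kappa)$, this law is normalised. Its mean is $\bar g(1+\kappa)/[2(1-\kappa)]$.

*Each part of each step preserves $\mu$, whatever the imbalance.*

The proof rests on a balance relation of the kind used for reversible queues [16]:

$$
\pi(s+g)\,P(g|s+g)=(\kappa+\mathbf 1_{s=0})\,\pi(s)\,G(g). \tag{7}
$$

Both sides equal $(1-\kappa^2)z^sU(s)G(g)/2$. Summing at fixed $s+g$ gives

$$
\pi=\kappa\,\pi*G+\pi(0)(\mathbf 1_0+G),
$$

where $\mathbf 1_0$ is the unit mass at zero.

Start from $\mu$. A removal on either side leaves the gaps independent with law $G$, and independent of the spread, whose law becomes $\pi*G$.

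By Eq. (7), a deposition on either side also preserves this product structure. Depositions at $s\ge1$ give the new spread the weight $\kappa\pi+\pi(0)\mathbf 1_0$, and those at $s=0$ give it the weight $\pi(0)G$. The sum is $(1+\kappa)\pi-\kappa\,\pi*G$. By Eq. (4), removals are $\kappa$ times as likely as depositions, so the terms in $\pi*G$ cancel and $\mu$ is preserved.

In case II, $G$ is geometric. The ticks behind the quotes are therefore independently occupied, with density

$$
\rho=\frac1{\bar g}=\frac{1-q}{1-q+\kappa q}=\frac{\lambda}{\lambda+\eta}.
$$

The second part of the step redraws each tick from this law with probability $\gamma=\lambda+\eta$, so it preserves $\mu$ as well.

From now on the infinite book starts from $\mu$. It is then in state $\mu$ at all times, even conditionally on the whole history of the rates.

## 4. Hurst exponent

Let $V(\omega)$ be the mean price increment of the finite book when the rates are held at $\omega$. For the finite book, $K$ and $c$ denote positive constants that depend only on $\eta,P,P'$, and so do the constants in $O(\cdot)$. They do not depend on the rates or on how these change.

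Under rule (vi), the probability of no redraw in $k$ steps is

$$
\Phi(k)=\frac1{\langle\ell\rangle}\sum_{j\ge k}\mathrm{Prob}(\ell>j).
$$

Our main result is that, at every lag,

$$
\big|M(\tau)-\langle V^2\rangle S(\tau)\big|\le K\tau,\qquad S(\tau)=\sum_{t,t'=1}^{\tau}\Phi(|t-t'|). \tag{8}
$$

The amplitude $\langle V^2\rangle$ is positive whenever the law of $\omega$ has a density. Under rules (iii)–(v), it is positive for Lebesgue-almost all parameters. We assume positivity when quoting exponents.

The results on the finite book are proved in Section 5, and those on the infinite book in Section 6.

### 4.1 Rules (i), (iii) and (iv)

For rule (i), $\Phi(k)=(1-p)^k$, so $S$ equals

$$
S_p(\tau)=\tau+\frac{2(1-p)}{p^2}\big[p\tau-1+(1-p)^\tau\big]. \tag{9}
$$

This is the expression proposed in Ref. [1]. For rules (iii) and (iv), replace $p$ by $2p$.

Since $S_p$ is of order $\tau\min(\tau,1/p)$, the relative error in Eq. (8) is at most $K(1/\tau+p)/\langle V^2\rangle$. As $p\to0$ with $p\tau\to x$, we obtain

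$$
H(\tau)\to\frac12\log_2\frac{2x-1+e^{-2x}}{x-1+e^{-x}}. \tag{10}
$$

The numerator exceeds twice the denominator by $(1-e^{-x})^2$, so this limit is always above $1/2$. It tends to $1$ as $x\to0$ and to $1/2$ as $x\to\infty$. It is independent of cancellation and of the deposition laws.

### 4.2 Rule (ii)

Write $V$ as the sum of its orthogonal Hoeffding components. Each depends on a subset of the six rates and has zero mean in each of them. Let $c_j$ be the total mean square of the components involving $j$ rates. Then $\sum_jc_j=\langle V^2\rangle$, and

$$
M(\tau)=\sum_{j=1}^6c_j\,S_{1-(1-p)^j}(\tau)+O(\tau). \tag{11}
$$

### 4.3 Rule (v)

Let $\pi_0>0$ be the probability that $s=0$ when the trend is held fixed. For small $p$,

$$
M(\tau)=V^2S_{p'}(\tau)+O(\tau),\qquad p'=2\pi_0p+O(p^2). \tag{12}
$$

### 4.4 Rule (vi)

Suppose that $\mathrm{Prob}(\ell>k)\sim(\ell_0/k)^\beta$ with $1<\beta<2$. Equation (8) gives

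$$
M(\tau)\sim\frac{2\langle V^2\rangle\,\ell_0^\beta}{(\beta-1)(2-\beta)(3-\beta)\langle\ell\rangle}\,\tau^{3-\beta}. \tag{13}
$$

Hence $H\to(3-\beta)/2$, and there is no return to diffusion. This is the familiar exponent of Lévy walks [17]. What Eq. (8) adds is that the book transmits it unchanged.

### 4.5 Infinite book

Let $Q_\tau$ be the signed order flow at the quotes. It increases by one when the best ask is removed or a bid is deposited, and decreases by one at the mirror events. A crossing order counts once. Given the rates, the increments of $Q$ are independent, with mean

$$
v_t=\alpha_a-\alpha_b+\delta_b-\delta_a.
$$

For every history of rates satisfying Eq. (4), and every $\tau$,

$$
\langle m_\tau-m_0\,|\,\omega\rangle=\frac{\bar g}{2}\sum_{t=1}^\tau v_t,\qquad
\Big\|m_\tau-m_0-\frac{\bar g}{2}Q_\tau\Big\|\le10\,\hat g\sqrt\tau. \tag{14}
$$

The mean impact is thus exactly linear and permanent. This extends the relation of Ref. [15] to a book with random gaps.

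Given the rates, $Q_\tau$ has variance at most $\tau$. Splitting $M$ into conditional mean and conditional variance therefore gives

$$
0\le M(\tau)-\frac{\bar g^2}{4}\Big\langle\Big(\sum_{t=1}^\tau v_t\Big)^2\Big\rangle\le\Big(\frac{\bar g}{2}+10\hat g\Big)^2\tau. \tag{15}
$$

No mixing or stationarity of the rates is assumed, and the bound does not deteriorate as $\eta\to0$. Under rules (iii) and (iv), the subtracted term is $\bar g^2(\alpha_1+\delta_1)^2S_{2p}(\tau)$.

In case I, the difference between price and flow is smaller still:

$$
\Big\|m_\tau-m_0-\frac{\bar g}{2}Q_\tau\Big\|^2\le K_{P,\kappa}\Big[\big\langle\max_{t\le\tau}|Q_t|\big\rangle+\sqrt\tau\,\ln(2\tau)\Big]. \tag{16}
$$

Under rules (iii) and (iv), the right side is $o(\tau)$ by the ergodic theorem. Moreover,

$$
\langle Q_\tau^2\rangle=2(\alpha_0+\delta_0)\tau+4(\alpha_1+\delta_1)^2\,[S_{2p}(\tau)-\tau].
$$

This gives the exact diffusion constant for any deposition law:

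$$
\lim_{\tau\to\infty}\frac{M(\tau)}{\tau}=\bar g^2\Big[\frac{\alpha_0+\delta_0}{2}+(\alpha_1+\delta_1)^2\,\frac{1-2p}{p}\Big]. \tag{17}
$$

## 5. Price autocorrelation

We now estimate $C(k)$ in the finite book. The results on $M$ follow from $M(\tau)=\sum_{t,t'\le\tau}C(|t-t'|)$.

### 5.1 Resets

Give each step $t\in\mathbb Z$ its own independent noise, consisting of:

- six uniform variables, which are compared with the rates to decide which events occur;
- a distance and a geometric cancellation time for each of the four potential new orders, drawn whether or not the order is used;
- labels that fix the order of the operations.

Call $t$ a *reset* if every potential order of the steps up to $t$ has reached its cancellation time by step $t$. The book is then empty, with $s=0$, whatever the rates have been.

The number of pending potential orders is the Markov chain $n\to\mathrm{Binomial}(n+4,1-\eta)$. Its conditional mean is $(1-\eta)(n+4)$, and it can reach $0$ from any state in one step. By the geometric drift criterion [18, Theorem 15.0.1], its return time $L$ to $0$ has an exponential tail.

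The resets thus form a stationary renewal process, and $k$ consecutive steps contain none with probability at most $Ke^{-ck}$. Starting from the last reset defines $r_t$ for every $t$ and every history of rates. We use this stationary version.

Suppose that the last reset before $t$ occurred at $t-j$. All later orders and quotes, up to time $t$, lie within $\sum(\Delta+1)$ of the quotes at that reset, where the sum runs over $4j$ distances. Distances are independent of cancellation times. Given the latter, $r_t$ therefore has root mean square at most $Kj$. By the Cauchy–Schwarz inequality, any event $E$ determined by cancellation times satisfies

$$
\langle r_t^2\,\mathbf 1_E\,|\,\omega\rangle\le K\,\mathrm{Prob}(E)^{1/2}. \tag{18}
$$

Put $u_t=\langle r_t|\omega\rangle$. This is bounded, and changes sign when the whole history is mirrored. If two histories agree on $[t-j,t]$, their increments $r_t$ coincide unless $[t-j-1,t-1]$ contains no reset. Hence

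$$
|u_t-u_t'|\le Ke^{-cj}. \tag{19}
$$

Next keep the rates fixed, and replace the noise of all steps $t\le0$ by an independent copy. The new increment $r_k'$ has the same law as $r_k$ and is independent of $r_0$.

The two increments agree if the copies share a reset in $[0,k-1]$. They do so if the potential orders of steps $t\le0$ have expired in both copies by time $k/2$, and the original has a reset in $[k/2,k-1]$. This fails with probability at most $Ke^{-ck}$.

By Eq. (18), the conditional covariance $\langle r_0(r_k-r_k')|\omega\rangle$ is exponentially small. For every rule except (v), we conclude that

$$
C(k)=\langle u_0u_k\rangle+O(e^{-ck}). \tag{20}
$$

In particular, if the rates equal their mirror image at all times, then $u_t=0$ and $M(\tau)\le K\tau$, however much they fluctuate. Over-diffusion requires an imbalance.

### 5.2 The velocity

For constant rates, split $V(\omega)=\langle r_0\rangle$ according to the time $-j$ of the last reset before $0$.

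The $j$th term is a sum over the outcomes of $6j$ Bernoulli decisions. Each outcome has a weight polynomial in $\omega$, and a coefficient that is independent of $\omega$ and bounded by $Kje^{-cj}$. If each rate is a complex number within $\epsilon$ of $[0,1]$, the absolute weights sum to at most $(1+2\epsilon)^{6j}$. The series converges uniformly for small $\epsilon$, so $V$ is analytic in a neighbourhood of $[0,1]^6$.

Now take $\delta_b=1$ and all other rates zero. After a reset with bid quote $b_0$, every new bid lies strictly above $b_0$. At the next reset, the bid quote is the position of one of these orders. The price thus gains at least one tick between resets, and $V\ge1/\langle L\rangle>0$.

An analytic function that is not identically zero vanishes only on a null set. Hence $\langle V^2\rangle>0$ whenever $\omega$ has a density. The point just considered also belongs to the convex parameter sets of rules (iii)–(v). The same argument shows that $V\ne0$ almost everywhere on those sets.

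### 5.3 Rules (i), (iii), (iv) and (vi)

We show that

$$
\big|C(k)-\langle V^2\rangle\Phi(k)\big|\le K\Big[e^{-ck}+\frac{\mathrm{Prob}(\ell\ge k/2)}{\langle\ell\rangle}\Big]. \tag{21}
$$

Let $-A\le0$ be the time of the last redraw up to $0$, and $T\ge1$ the time of the next one. By stationarity,

$$
\mathrm{Prob}(A=i,\,T=j)=\mathrm{Prob}(\ell=i+j)/\langle\ell\rangle.
$$

If $T>k$, Eq. (19) shows that both $u_0$ and $u_k$ equal $V(\omega_0)+O(e^{-cA})$. This case contributes $\langle V^2\rangle\Phi(k)$ to $\langle u_0u_k\rangle$, with an error of at most

$$
K\sum_{i\ge0}e^{-ci}\,\frac{\mathrm{Prob}(\ell>k+i)}{\langle\ell\rangle}\le K\,\frac{\mathrm{Prob}(\ell>k)}{\langle\ell\rangle}.
$$

If $T\le k$, set all rates before $T$ to zero, and call the resulting mean increment $\tilde u_k$. It differs from $u_k$ by $O(e^{-c(k-T)})$. Given the redraw times, it is independent of $u_0$ and has zero mean by symmetry. This case therefore contributes at most

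$$
K\sum_{j=1}^ke^{-c(k-j)}\,\frac{\mathrm{Prob}(\ell\ge j)}{\langle\ell\rangle}.
$$

Splitting the sum at $j=k/2$ and using Eq. (20) proves Eq. (21).

Since $\sum_{k\ge0}\mathrm{Prob}(\ell\ge k/2)\le2\langle\ell\rangle+1$, the errors have a bounded sum. This proves Eq. (8).

### 5.4 Rule (ii)

Put $V_t=V(\omega_t)$ and $e_t=u_t-V_t$. Let $A_t$ be the time since any rate was last redrawn. Then $|e_t|\le Ke^{-cA_t}$ and $\mathrm{Prob}(A_t=i)\le6p$, so $\langle|e_t|\rangle\le Kp$. We have

$$
\langle u_0u_k\rangle=\langle V_0V_k\rangle+\langle e_0V_k\rangle+\langle u_0e_k\rangle.
$$

A Hoeffding component involving $j$ rates has autocorrelation $(1-p)^{jk}$. The first term is thus $\sum_jc_j(1-p)^{jk}$.

For the other two, resample the history up to time $0$ and keep all later redraws. The resulting $V_k'$ and $e_k'$ have zero mean and are independent of the original history up to $0$.

We have $V_k'=V_k$ unless some rate is not redrawn in $[1,k]$. Hence $|\langle e_0V_k\rangle|\le Kp(1-p)^k$.

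Let $h=\lfloor k/2\rfloor$. If all rates are redrawn in $[1,h]$, then $|e_k-e_k'|\le Ke^{-ck/2}$ by Eq. (19). The opposite event has probability at most $6(1-p)^h$. On it, we bound both variables by $Ke^{-c\min(A_k,k-h)}$. This bound depends only on redraws after $h$, and has mean at most $K(p+e^{-ck/2})$. Altogether,

$$
C(k)=\sum_{j=1}^6c_j(1-p)^{jk}+O\big(e^{-ck}+p(1-p)^{\lfloor k/2\rfloor}\big). \tag{22}
$$

The errors again have a bounded sum, which proves Eq. (11).

### 5.5 Rule (v)

Reflect the book whenever the trend is reversed. The reflected book has constant rates, and its increments are $\tilde r_t=\sigma_tr_t$. Its pieces between successive resets are independent and identically distributed.

In a piece of length $L$, let $\epsilon_j=\pm1$ be the parity of the number of reversals after steps $1,\dots,j$, with $\epsilon_0=1$. Sorting pairs of times by the pieces that contain them gives

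$$
\sum_{k\ge0}C(k)x^k=R(x)+\frac{E_1(x)E_2(x)}{1-F(x)}.
$$

Here $R$ collects the pairs within one piece, and

$$
F=\langle\epsilon_Lx^L\rangle,\qquad
E_1=\frac1{\langle L\rangle}\Big\langle\sum_{j=1}^L\tilde r_j\,\epsilon_{j-1}\epsilon_L\,x^{L-j}\Big\rangle,\qquad
E_2=\Big\langle\sum_{j=1}^L\tilde r_j\,\epsilon_{j-1}\,x^j\Big\rangle.
$$

The law of $L$ does not depend on $p$ and has an exponential tail. All four functions are therefore analytic and uniformly bounded on a disc $|x|\le1+c$. A piece contains a reversal with conditional probability at most $pL$, so they differ from their values at $p=0$ by $O(p)$.

Let $Z\ge1$ be the number of steps of a piece that end with $s=0$, at $p=0$. Then $\pi_0=\langle Z\rangle/\langle L\rangle\ge1/\langle L\rangle$. Two reversal attempts in one piece have conditional probability at most $p^2L^2$, so

$$
F(x)=\langle x^L\rangle-2p\langle Zx^L\rangle+O(p^2).
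$$

Since $\mathrm{Prob}(L=1)>0$, we may choose $c$ so that the only zero of $1-\langle x^L\rangle$ in the disc is the simple zero at $1$. By Rouché's theorem, $1-F$ has exactly one zero there for small $p$. It is real, and equals $x_p=1+2\pi_0p+O(p^2)$.

At $x_p$ we have $E_1=V+O(p)$, $E_2=\langle L\rangle V+O(p)$ and $F'=\langle L\rangle+O(p)$. Cauchy's formula gives

$$
C(k)=[V^2+O(p)]\,x_p^{-k}+O(e^{-ck}). \tag{23}
$$

Put $p'=1-1/x_p$. Since $pS_{p'}(\tau)\le2p\tau/p'=O(\tau)$, Eq. (12) follows.

## 6. Price and order flow

We turn to the infinite book and fix the history of the rates. Let $N_t$ be the number of asks deposited in the spread, minus the number of best asks removed, up to time $t$. Let $N_t'$ be its analogue for bids. Define

$$
y_t=a_t-a_0+\bar gN_t,\qquad y_t'=b_0-b_t+\bar gN_t'.
$$

Since $Q_t=N_t'-N_t$, also in the presence of crossing orders,

$$
m_t-m_0=\frac{\bar g}2Q_t+\frac{y_t-y_t'}2,\qquad s_t-s_0=y_t+y_t'-\bar g(N_t+N_t'). \tag{24}
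$$

By symmetry, Eq. (14) follows if we show that $\langle y_\tau\rangle=0$ and $\|y_\tau\|\le10\hat g\sqrt\tau$.

### 6.1 A variance bound

Let $X_t$ be the state after step $t$, and $X_t^-$ the state between its two parts. Let $\mathcal T_t$ and $\mathcal B$ be the transition operators of these parts. Both are contractions of $L^2(\mu)$, whose scalar product we write $(\cdot,\cdot)$. Put $\mathcal D(h)=(h,(1-\mathcal B)h)$. In case I, $\mathcal B=1$ and $\gamma=0$.

In case II, expand $h$ in products of centred occupation variables, with coefficients depending on $s$. The operator $\mathcal B$ multiplies a product of $n$ factors by $(1-\gamma)^n$. Hence it is self-adjoint, $0\le\mathcal B\le1$, and

$$
\gamma\,\|h-\langle h|s\rangle\|^2\le\mathcal D(h)\le\gamma\sum_x\langle\mathrm{Var}_xh\rangle,\qquad
\|\mathcal Bh\|^2\le\|h\|^2-\mathcal D(h). \tag{25}
$$

Here $\mathrm{Var}_x$ is the variance over the occupation of tick $x$.

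We need a time-dependent form of a standard estimate [19]. If $|(F_i,h)|\le\theta\sqrt{\mathcal D(h)}$ for all $i$ and $h$, then

$$
\Big\|\sum_{i=0}^{n-1}F_i(X_i)\Big\|\le2\theta\sqrt n. \tag{26}
$$

To prove it, set $h_n=0$ and $h_i=F_i+\mathcal T_{i+1}\mathcal Bh_{i+1}$. By the Markov property, the square of the left side is

$$
I=\sum_i\big[2(F_i,h_i)-\|F_i\|^2\big]=\sum_i\big[\|h_i\|^2-\|\mathcal T_{i+1}\mathcal Bh_{i+1}\|^2\big].
$$

The second expression and Eq. (25) give $I\ge\sum_i\mathcal D(h_i)$. The first then gives $I\le2\theta\sum_i\sqrt{\mathcal D(h_i)}\le2\theta\sqrt{nI}$, which is Eq. (26).

### 6.2 Discounted gaps

Let $\xi_k=g_k-\bar g$ be the centred ask gaps. Put $\varepsilon=\max(\gamma,1/\tau)$, $w=1-\varepsilon$, and

$$
\varphi=\sum_{k\ge1}w^{k-1}\xi_k,\qquad \|\varphi\|^2=\frac{\hat g^2}{1-w^2}\le\frac{\hat g^2}{\varepsilon}.
$$

When the best ask is removed, $y$ increases by $\xi_1$, and $\varphi_{\rm old}=\xi_1+w\varphi_{\rm new}$. When an ask is deposited in the spread, $y$ decreases by the new $\xi_1$, and $\varphi_{\rm new}=\xi_1+w\varphi_{\rm old}$. Therefore

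$$
y_\tau=\varphi(X_0)-\varphi(X_\tau)+\sum_{t=1}^\tau f_t+\sum_{t=1}^\tau\big[\varphi(X_t)-\varphi(X_t^-)\big]. \tag{27}
$$

Here $f_t=\varepsilon\varphi_{\rm new}$ at a removal, $f_t=-\varepsilon\varphi_{\rm old}$ at a deposition, and $f_t=0$ if the ask side is untouched.

The gaps entering $f_t$ are independent of $s_{t-1}$ and of the event that occurs. Hence $\langle f_t|s_{t-1}\rangle=0$ and $\|f_t\|^2\le\varepsilon\hat g^2$. Every term of Eq. (27) is centred, so $\langle y_\tau\rangle=0$. We bound the three parts in turn.

*End terms.* Their norm is at most $2\|\varphi\|\le2\hat g\sqrt\tau$.

*Events at the quotes.* If $\gamma\tau<1$, the triangle inequality gives $\|\sum f_t\|\le\tau\hat g\sqrt\varepsilon=\hat g\sqrt\tau$.

Otherwise $\varepsilon=\gamma$. Put $\bar f_t=\langle f_t|X_{t-1}\rangle$. The martingale $\sum(f_t-\bar f_t)$ has norm at most $\hat g\sqrt\tau$. Since $\bar f_t$ is orthogonal to functions of $s$, Eq. (25) gives $|(\bar f_t,h)|\le\hat g\sqrt{\mathcal D(h)}$, and Eq. (26) applies with $\theta=\hat g$. In both situations, $\|\sum f_t\|\le3\hat g\sqrt\tau$.

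*Events in the bulk.* These occur only in case II. Up to a constant, $\varphi$ equals

$$
\Psi=\sum_{k\ge1}w^{k-1}g_k=\sum_{x\ge0}w^{\nu(x)},
$$

where $\nu(x)$ counts the asks in $(a,a+x]$. Changing the occupation of $a+x$ changes $\Psi$ by $\varepsilon w^{\nu(x-1)}\Psi'$, where $\Psi'$ is a copy of $\Psi$ independent of $\nu(x-1)$. Also,

$$
\sum_{x\ge1}\langle w^{2\nu(x-1)}\rangle=\frac{\bar g}{1-w^2},\qquad
\varepsilon^2\langle\Psi^2\rangle\le\bar g^2+\hat g^2\le2\bar g^2.
$$

Using $\rho=1/\bar g$ and $\hat g^2=(1-\rho)\bar g^2$ in Eq. (25), we obtain

$$
\mathcal D(\varphi)\le\gamma\rho(1-\rho)\,\frac{2\bar g^3}{1-w^2}=\frac{2\gamma\hat g^2}{1-w^2}\le2\hat g^2.
$$

Now write

$$
\varphi(X_t)-\varphi(X_t^-)=(1-\mathcal B)\varphi(X_t)+\big[\mathcal B\varphi(X_t)-\varphi(X_t^-)\big].
$$

Because $\mathcal B$ is self-adjoint, the brackets are martingale differences in reversed time. Each has mean square at most $2\mathcal D(\varphi)$, so their sum has norm at most $2\hat g\sqrt\tau$. The first terms satisfy the hypothesis of Eq. (26) with $\theta=\sqrt{\mathcal D(\varphi)}$, by the Cauchy–Schwarz inequality. They contribute at most $2\sqrt2\,\hat g\sqrt\tau$.

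The total is $(7+2\sqrt2)\hat g\sqrt\tau\le10\hat g\sqrt\tau$. This proves Eq. (14).

### 6.3 No cancellation

In case I, the asks form a stack. Let $J_0=-\min_{0\le t\le\tau}N_t$ be the number of initial asks removed by time $\tau$. Let $J_\tau=N_\tau+J_0$ be the number of new asks present at time $\tau$. Then

$$
y_\tau=\sum_{k\le J_0}\xi_k(0)-\sum_{k\le J_\tau}\xi_k(\tau).
$$

The $k$th initial gap has no influence until the $k$th initial ask has been removed. It is therefore independent of the pair formed by the earlier gaps and the event $\{J_0\ge k\}$. Expanding the square shows that the first sum has mean square $\hat g^2\langle J_0\rangle$.

The same argument applies to the second sum after time reversal, because the reversed moves also depend on the state only through $s$. Indeed, by Eq. (7), the reversed process removes the best ask with probability $\delta_a(\kappa+\mathbf 1_{s=0})$. It deposits an ask at distance $g$ with probability

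$$
(\alpha_a+\delta_b\mathbf 1_{s=g})\,\pi(s-g)\,G(g)/\pi(s).
$$

The moves on the bid side are analogous. The second sum thus has mean square $\hat g^2\langle J_\tau\rangle$.

Both $J_0$ and $J_\tau$ are at most $2\max_{t\le\tau}|N_t|$. By Eq. (24),

$$
N_t=-\frac{Q_t}2+\frac{y_t+y_t'-s_t+s_0}{2\bar g}.
$$

Section 6.2 applies from any starting time, so $\|y_j-y_i\|^2\le100\hat g^2(j-i)$. Under this condition, the Rademacher–Menshov inequality [20] gives

$$
\Big\langle\max_{t\le\tau}y_t^2\Big\rangle\le100\,\hat g^2\,\tau\,(\log_22\tau)^2,
$$

and likewise for $y'$. Finally, $\langle\max_{t\le\tau}s_t^2\rangle\le(\tau+1)\langle s^2\rangle$, which is finite by Eq. (6). Combining these bounds and averaging over the rates proves Eq. (16).

## 7. Conclusions

The mechanism proposed by Challet and Stinchcombe survives cancellation, holes and bulk deposition. For each of their rules, the mean square price change equals that of the integrated velocity, up to a term at most linear in the lag. Slowly varying rates give a crossover from $H=1$ to $H=1/2$, and algebraically correlated rates give persistent over-diffusion. In the infinite book, the velocity is exactly half the mean gap times the order imbalance.

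The results have limits. In the finite book, the constants rely on resets and are poor at small $\eta$. Spread feedback and deposition laws of infinite variance are not covered. The infinite book has uniform constants, but requires a fixed ratio $\kappa$ and, with cancellation, geometric deposition and a matched bulk rate. Uniform bounds without these restrictions remain open.
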